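\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, booktabs}

\renewcommand\labelenumi{(\roman{enumi})}
\renewcommand\theenumi\labelenumi

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{conjecture}[lemma]{Conjecture}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{definition}{Definition}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\val}{val}
\newcommand\sym[1]{{\rm S}_{#1}}
\newcommand\alt[1]{{\rm A}_{#1}}
\newcommand\cyc[1]{{\rm C}_{#1}}
\newcommand\GL{{\rm GL}}
\newcommand\SL{{\rm SL}}
\newcommand\PSL{{\rm PSL}}
\newcommand\F{\mathbb{F}}
\newcommand\saxh{\mathcal{H}(G)}

\title[Edge intersections and tours in Saxl hypergraphs]{Edge intersections and flag-spanning tours in Saxl hypergraphs}
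\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The edges of the Saxl hypergraph of a permutation group $G \le \Sym(\Omega)$ are its bases of minimum size $b(G)$. We settle two problems of Lee and Pisani on this hypergraph for finite primitive groups. First, if $G$ does not contain $\Alt(\Omega)$, then two points with a common neighbour $\gamma$ lie in edges which meet only in $\gamma$. This follows from an exchange property for bases, valid in every finite permutation group without a $3$-cycle. Second, if $b(G) \ge 3$, then the hypergraph has a flag-spanning tour exactly when $b(G)$ is even and $G$ is not a natural alternating group of degree divisible by $4$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $G \le \Sym(\Omega)$ be a permutation group on a finite set. A \textsl{base} for $G$ is a set of points fixed pointwise by the identity alone, and the \textsl{base size} $b(G)$ is the smallest cardinality of such a set. One of the oldest results on bases is Bochert's theorem \cite{bochert} that $b(G) \le |\Omega|/2$ for primitive groups not containing $\Alt(\Omega)$; see \cite{bc} for a survey of the subject. \medskip

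Recent work asks how the bases of minimum size are arranged in $\Omega$. For $b(G)=2$ they are the edges of the \textsl{Saxl graph} of Burness and Giudici \cite{bg}. Freedman et~al.\ \cite{fhlr} define an analogous graph for larger base sizes, while Lee and Pisani \cite{lp} introduce the following object.

\begin{definition}
The {\rm Saxl hypergraph} $\saxh$ has the points of $\Omega$ as vertices and the bases of size $b(G)$ as edges. Two distinct vertices are {\rm neighbours} if some edge contains both.
\end{definition}

We complete two of the lines of investigation begun in \cite{lp}.

\subsection{Common neighbours}

The Common Neighbour Conjecture (CNC) of \cite{bg,fhlr} asserts that any two vertices have a common neighbour when $G$ is primitive and $b(G) \ge 2$. Lee and Pisani propose a sharper version.

\begin{conjecture}[{\cite[Conjectures 1.4 and 4.3]{lp}}]\label{cnj:lp}
Let $G$ be primitive, with $b(G)\ge 2$ and $\Alt(\Omega) \not\le G$. For all distinct $\alpha, \beta \in \Omega$, there are edges $E_\alpha \ni \alpha$ and $E_\beta \ni \beta$ of $\saxh$ with $|E_\alpha \cap E_\beta| = 1$.
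\end{conjecture}

They suggest that the two statements are equivalent, and deduce the second from the first under a range of hypotheses \cite[Theorem 4.5]{lp}, chiefly that $b(G) \le 7$ or that $G$ is affine. Rizzoli and Thomas \cite{rt} have since constructed, for every base size at least $2$, primitive groups with two non-adjacent vertices that have no common neighbour. These groups violate both conjectures. We show that the lack of a common neighbour is the only obstruction, and that the point of intersection can be prescribed.

\begin{theorem}\label{thm:cnc}
Let $G \le \Sym(\Omega)$ be a finite primitive group not containing $\Alt(\Omega)$, and let $\gamma$ be a common neighbour of distinct vertices $\alpha,\beta$ of $\saxh$. Then there are edges $E_\alpha \ni \alpha$ and $E_\beta \ni \beta$ with $E_\alpha \cap E_\beta = \{\gamma\}$. In particular, if $b(G) \ge 3$, then $G$ satisfies Conjecture~\ref{cnj:lp} if and only if it satisfies the CNC.
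\end{theorem}

Primitivity serves only to exclude $3$-cycles. The underlying result does not even require transitivity.

\begin{theorem}\label{thm:exchange}
Let $G \le \Sym(\Omega)$ be a finite permutation group containing no $3$-cycle. Let $E$ and $F$ be bases for $G$, each minimal under inclusion, and let $\delta \in E \cap F$. Then there is a point $\omega \notin E \cup F$ such that at least one of $(E \setminus \{\delta\}) \cup \{\omega\}$ and $(F \setminus \{\delta\}) \cup \{\omega\}$ is a base.
\end{theorem}

Applied repeatedly, this shows that every such group has two disjoint bases of size $b(G)$, which strengthens Bochert's theorem.

\subsection{Valency and flag-spanning tours}

A \textsl{flag} of a hypergraph is an incident vertex--edge pair, and a \textsl{flag-spanning tour} is a closed walk traversing every flag exactly once. Lee and Pisani \cite[Theorem 1.6]{lp} study such tours for primitive groups with $b(G) \in \{3,4\}$, leaving families of affine and product type undecided. We give a classification for all base sizes greater than $2$, with no undecided cases.

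\begin{theorem}\label{thm:tour}
Let $G \le \Sym(\Omega)$ be a finite primitive group with $b(G) \ge 3$. Then $\saxh$ has a flag-spanning tour if and only if
\begin{enumerate}
\item $b(G)$ is even; and
\item $G$ is not $\alt{n}$ in its natural action with $n \equiv 0 \pmod 4$.
\end{enumerate}
\end{theorem}

A comparison with \cite{lp} requires one correction. A flag-spanning tour is an Euler circuit of the incidence graph. A connected hypergraph therefore has one exactly when all vertex degrees and all \emph{edge sizes} are even \cite[Theorem 1.4]{bs}; see also \cite{bshan}. In \cite{lp} this criterion is quoted with the number of vertices in place of the edge sizes, so Theorem~1.6 there should be read as a result on the parity of the valency when $|\Omega|$ is even. For example, the natural action of $\sym{5}$ has odd degree, but the incidence graph of its Saxl hypergraph is connected and $4$-regular, so a tour exists. \medskip

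The substance of Theorem~\ref{thm:tour} is that the valency is even whenever $b(G) \ge 4$ is even and $\Alt(\Omega) \not\le G$. We do not determine its parity for odd $b(G)$, where it has no bearing on tours. Nor do we treat $b(G) = 2$, which is the older problem of Eulerian Saxl graphs \cite{bg,bh,ch}.

\subsection{Organisation}

Notation and quoted results are collected in \S\ref{sec:prelim}. Theorems~\ref{thm:cnc} and~\ref{thm:exchange} are proved in \S\ref{sec:edges}, and Theorem~\ref{thm:tour} in \S\ref{sec:valency}. These two sections are independent. Both rely on the classification of finite simple groups, the former through the Schreier conjecture.

\section{Preliminaries}\label{sec:prelim}

All groups and sets are finite. We write $G_{(\Delta)}$ and $G_\Delta$ for the pointwise and setwise stabilisers of $\Delta$, and $\fix(X)$ for the number of points fixed by a subgroup $X$. A point is \textsl{regular} for $X$ if its stabiliser in $X$ is trivial. For transitive $G$, the \textsl{valency} $\val(G)$ is the number of edges of $\saxh$ through a vertex. \medskip

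By the O'Nan--Scott Theorem \cite[Chapter 4]{dm}, a primitive group $G$ is of affine, almost simple, diagonal, product or twisted wreath type. In the last two cases $G \le L \wr P$ acts on $\Gamma^k$ in product action, where $k \ge 2$, $|\Gamma| \ge 5$, and the group $P \le \sym{k}$ induced on the coordinates is a quotient of a point stabiliser. We then take $\alpha = (\gamma, \ldots, \gamma)$, and the following holds.
\begin{itemize}
\item For product type, $L$ is primitive of almost simple or diagonal type. If $R$ is the stabiliser of $\gamma$ in the socle of $L$, then $R^k \le G_\alpha$, and the stabiliser of a coordinate in $G_\alpha$ induces $L_\gamma$ on it.
\item For twisted wreath type, we may take $L = T{:}\Aut(T)$ acting on a non-abelian simple group $\Gamma = T$, and $G_\alpha$ is insoluble.
\end{itemize}
Recall also that every insoluble group has order divisible by $4$.

\subsection{Alternating sections}

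The first lemma is a form of \cite[Lemma 4.6]{lp}, and rests on the commutator used in Bochert's argument.

\begin{lemma}\label{lem:3cycle}
If the supports of two permutations $x,y$ meet in a single point $\delta$, then $[x,y]$ is a $3$-cycle on $\{\delta, \delta^x, \delta^y\}$. Consequently, if two permutation groups are transitive on their supports $\Delta$ and $\Delta'$, and $|\Delta \cap \Delta'| = 1$, then the group they generate contains $\Alt(\Delta \cup \Delta')$.
\end{lemma}

\begin{proof}
The first claim is a direct calculation. It yields $3$-cycles through a common point whose supports cover $\Delta \cup \Delta'$, and these generate the alternating group.
\end{proof}

Given a group acting on a set $\Lambda$ with $|\Lambda| \ge 5$, call a subgroup \textsl{large} if it induces at least $\Alt(\Lambda)$.

\begin{lemma}\label{lem:large}
Let $X$ be large. Every normal subgroup of $X$ is either large or trivial on $\Lambda$, and any intersection of large normal subgroups of $X$ is large.
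\end{lemma}

\begin{proof}
Every non-trivial normal subgroup of $\Alt(\Lambda)$ or $\Sym(\Lambda)$ contains the perfect group $\Alt(\Lambda)$, and $[A,B] \le A \cap B$ for $A, B \unlhd X$.
\end{proof}

The next result follows from the theorem of Feit and Tits \cite{ft} and the minimal degrees of projective representations of alternating groups; see \cite[\S5.3]{kl}.

\begin{lemma}\label{lem:ft}
If $m \ge 9$ and $\alt{m}$ is a section of $\GL_d(p)$, then $d \ge m-2$.
\end{lemma}

\subsection{Sylow $2$-subgroups}

For a group $X$, let $2^{\nu(X)}$ be the order of a Sylow $2$-subgroup, and let $\mu(X)$ be the least degree of a faithful permutation representation of that Sylow subgroup. Neither invariant increases on passing to a subgroup.

\begin{lemma}\label{lem:mu}
Let $X$ and $Y$ be groups of even order.
\begin{enumerate}
\item $\mu(X) \ge \nu(X)+1$. Moreover, $\mu(X)$ is at least $4$, $6$ or $8$ when $\nu(X)$ is at least $2$, $4$ or $5$, respectively.
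\item $\mu(X \times Y) = \mu(X) + \mu(Y)$. In particular, $\mu(\cyc{2}^j) = 2j$ and $\mu({\rm Q}_8 \times \cyc{2}^j) = 8+2j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from the power of $2$ dividing $n!$. Part (ii) is Wright's theorem \cite{wright} that minimal faithful degree is additive on direct products of nilpotent groups.
\end{proof}

\subsection{Known base sizes}

An almost simple primitive group is \textsl{standard} if it is permutation isomorphic to $\alt{m}$ or $\sym{m}$ acting on subsets or partitions, or to a classical group in a \textsl{subspace action}. The latter means that the point stabiliser is parabolic, belongs to Aschbacher's class $\mathcal{C}_1$, or is of type ${\rm O}^\pm_d(q)$ in ${\rm Sp}_d(q)$ with $q$ even.

\begin{theorem}\label{thm:known}
Let $G$ be a primitive group. In (i)--(iii), suppose that $G$ is almost simple with socle $T$.
\begin{enumerate}
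\item \label{kn:sol} If $G_\alpha$ is soluble, then $b(G) \le 5$. If $4 \nmid |T_\alpha|$, then $b(G) \le 4$.
\item \label{kn:small} Suppose $4 \nmid |G_\alpha|$. If $b(G) = 4$, or if $b(G) = 3$ and $|T_\alpha|$ is odd, then either $T = \PSL_2(q)$ acts on the projective line with $q$ odd, or $G = \PSL_3(3).2$ and $G_\alpha = \cyc{13}{:}\cyc{6}$.
\item \label{kn:nonst} If $G$ is non-standard and $b(G) \ge 6$, then $b(G) \le 7$ and $\nu(T_\alpha) \ge 5$.
\item \label{kn:sets} If $G \le \sym{m}$ acts on $k$-subsets, where $2 \le k \le m/2$, then $b(G) \le \lceil 2(m-1)/3 \rceil$.
\item \label{kn:parts} If $G \le \sym{m}$ acts on partitions into parts of size $a$, then $b(G) \le \max\{6, \lceil \log_2 a \rceil + 3\}$.
\item \label{kn:diag} If $G$ is of diagonal type with socle $T^\ell$, then either $b(G) \le 4$, or $G$ induces at least $\alt{\ell}$ on the simple factors and $b(G) \le \lceil \log_{|T|} \ell \rceil + 2$.
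\end{enumerate}
\end{theorem}

Parts \ref{kn:sol} and \ref{kn:small} come from Burness \cite[Theorem 2]{bsol}; the entries of his tables with $4 \nmid |G_\alpha|$ are extracted in \cite[Table 4 and proof of Lemma 5.4]{lp}. Part \ref{kn:nonst} is read from \cite[Theorem 1]{bsix} and the bound $b(G)\le 7$ recalled there. The groups concerned are ${\rm M}_{24}$, ${\rm M}_{23}$, ${\rm Co}_3$, ${\rm Co}_2$ and ${\rm Fi}_{22}.2$ in their actions of least degree, and certain parabolic actions with socle ${\rm E}_6(q)$ or ${\rm E}_7(q)$. For the last three parts see \cite{halasi}, \cite{ms} and \cite{fawcett}, respectively.

\section{Edge intersections}\label{sec:edges}

Suppose that a point common to two minimal bases cannot be exchanged. As observed in \cite[Lemma 4.7]{lp}, this confines the regular points of two subgroups to the bases, and produces an alternating section of $G$. We shall show that such a section forces further regular points to exist.

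\subsection{Regular points}

\begin{proposition}\label{prop:regular}
Let a group $L$ act on non-empty sets $\Lambda$ and $\Theta$. Suppose that $L$ induces at least $\Alt(\Lambda)$ on $\Lambda$, and that $L_{(\Theta)} \le L_{(\Lambda)}$. Let $\Delta \subseteq \Lambda$ have size $h \ge 1$, where $|\Lambda| \ge 2h-1$, and let $H \le L$ be a subgroup whose non-identity elements all have support $\Delta$ on $\Lambda$. Then $H$ has a regular point in $\Theta$.
\end{proposition}

\begin{proof}
Take a counterexample with $|\Theta|$ minimal. We may assume that $L$ is faithful on $\Theta$, and we write $N = L_{(\Lambda)}$. A faithful group of order $1$ or of prime order has a regular point, so $|H|$ is composite. Since $H$ is semiregular on $\Delta$, its order divides $h$. Thus $h = 4$ or $h \ge 6$, and $|\Lambda| \ge 7$. \medskip

\emph{Step 1: $L$ is primitive on $\Theta$.} Otherwise $L$ preserves a partition $\mathcal{B}$ of $\Theta$, into orbits or blocks, with $1 < |\mathcal{B}| < |\Theta|$. Let $M$ be the kernel of the action on $\mathcal{B}$. If $M \le N$, then by minimality some part has trivial stabiliser in $H$, and its points are regular. Hence $M$ is large.

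The subgroups $M_{(B)}$, for $B \in \mathcal{B}$, are normal in $M$ and intersect trivially. By Lemma~\ref{lem:large}, some $M_{(B)} = M \cap L_{(B)}$ is not large. The same lemma, applied to the large group $L_B$, now gives $L_{(B)} \le N$. By minimality, applied to $L_B$ acting on $B$, the group $H_B$ has a regular point in $B$. This point is regular for $H$, a contradiction. \medskip

\emph{Step 2: $N \ne 1$.} Let $\theta \in \Theta$. The stabiliser $L_\theta$ meets every conjugate of $H$ non-trivially, so every $h$-subset of $\Lambda$ is the support on $\Lambda$ of an element of $L_\theta$.

Suppose that $L_\theta$ is not primitive on $\Lambda$. It then has an orbit or a non-trivial block $A$ with $|A| \le |\Lambda|/2$. Some $h$-subset meets $A$ in exactly one point. An element of $L_\theta$ with this support preserves $A$ and moves exactly one of its points, which is absurd. So $L_\theta$ is primitive on $\Lambda$. As two $h$-subsets can meet in a single point, $L_\theta$ also induces a $3$-cycle, and is therefore large by Jordan's theorem. If $N = 1$, this gives $|\Theta| \le 2$, contrary to faithfulness. \medskip

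\emph{Step 3: $L$ is not of product or twisted wreath type.} Suppose that $L \le \Sym(\Gamma) \wr \sym{k}$ and $\Theta = \Gamma^k$, with $|\Gamma| \ge 5$ and $k \ge 2$. Then $L$ acts faithfully on the disjoint union $\Theta'$ of $k$ copies of $\Gamma$, and $|\Theta'| < |\Theta|$. The points of $\Theta$ are the transversals to these copies.

We claim that $H$ has a regular orbit $O \subseteq \Theta'$ containing no copy of $\Gamma$. If $|\Gamma| > h$, this is immediate from minimality. If $|\Gamma| \le h$, then no subgroup of $\Sym(\Gamma)^k$ has $\Alt(\Lambda)$ as a composition factor, so the kernel of $L$ on the set of copies lies in $N$. By minimality some copy has trivial stabiliser in $H$, and the orbit of any of its points will do.

Now choose a transversal meeting $O$ in exactly one point. Its stabiliser in $H$ fixes that point and is thus trivial, a contradiction. \medskip

If $L$ were almost simple, Step~2 and the Schreier conjecture would make $L/N$ soluble. So $L$ is of affine or diagonal type. The fixed point sets of the elements of prime order in $H$ cover $\Theta$, so we can choose $g \in H$ of prime order $s$ with
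\begin{equation}\label{eq:fpr}
\frac{\fix(\langle g\rangle)}{|\Theta|} > \frac{1}{|H|} \ge \frac1h ,
\end{equation}
where fixed points are counted in $\Theta$. \medskip

\emph{Step 4: $L$ is not affine.} Suppose that $\Theta$ is a vector space $V$ over $\F_p$. By Step~2, $N$ contains the translations, so the action on $\Lambda$ factors through the group of linear parts. Let $c$ be the dimension of $[V,\bar g]$, where $\bar g$ is the linear part of $g$. By \eqref{eq:fpr}, $p^c < h$. A group $X$ generated by $t$ conjugates of $\bar g$ acts on the space $[V,X]$, of dimension at most $tc$, and the kernel of this action is a $p$-group.

On $\Lambda$, the element $g$ is a product of $h/s$ disjoint $s$-cycles and fixes at least two points. Its conjugates therefore induce every permutation of this cycle type. If $h = 4$, then $c = 1$ and $p \le 3$. But $(1\,2)(3\,4)$ and $(2\,3)(4\,5)$ have a product of order $5$, while $5$ divides neither $|\GL_2(2)|$ nor $|\GL_2(3)|$. Hence $h \ge 6$.

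Any $h$-subset of $\Lambda$ supports two permutations of this cycle type that generate a group transitive on it. Indeed, arrange the subset in a circle and cut it into arcs of length $s$ for the first permutation, and shift the arcs by one place for the second. Apply this to two $h$-subsets meeting in one point. By Lemma~\ref{lem:3cycle}, four conjugates of $\bar g$ generate a group with composition factor $\alt{2h-1}$. Lemma~\ref{lem:ft} gives $4c \ge 2h-3$, so $c \ge \lfloor h/2 \rfloor$ and $p^c \ge 2^{\lfloor h/2 \rfloor} \ge h$, a contradiction. \medskip

\emph{Step 5: $L$ is not of diagonal type.} Suppose that $\Theta$ is the set of cosets of the diagonal subgroup $D$ in the socle $T^\ell$. If $T^\ell \not\le N$, then by Step~2 the socle is not a minimal normal subgroup. So $\ell = 2$, and one of the two factors is a large regular normal subgroup $C$. The proportion of points fixed by $g$ is then $1/|C : C_C(g)|$. As the $C$-conjugates of $g$ have $\binom{|\Lambda|}{h} > h$ different supports on $\Lambda$, this contradicts \eqref{eq:fpr}.

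Thus $T^\ell \le N$. By the Schreier conjecture, the kernel of $L$ on the set of simple factors also lies in $N$. By minimality, $H$ has a regular orbit on the factors. The number $c$ of cycles of $g$ on them, including fixed points, is therefore at most $\ell - |H|/2$. After conjugating, we may assume that $g$ fixes the coset $D$. It then fixes $Dx$ exactly when $x^g = ux$ for some $u \in D$. Given $u$, such an $x$ is determined by one coordinate from each cycle. The proportion of fixed points is hence at most
\[ |T|^{1+c-\ell} \le 60^{1-|H|/2} < 1/|H|, \]
since $|H| \ge 4$. This final contradiction to \eqref{eq:fpr} completes the proof.
\end{proof}

\subsection{Exchanging base points}

\begin{proof}[Proof of Theorem~\ref{thm:exchange}]
Suppose that no such $\omega$ exists. The groups $H = G_{(F \setminus \{\delta\})}$ and $K = G_{(E \setminus \{\delta\})}$ are non-trivial, and $\delta$ is regular for both. By assumption, every regular point of $H$ lies in $E \cup F$, and hence in $(E \setminus F) \cup \{\delta\}$. Likewise, every regular point of $K$ lies in $(F \setminus E) \cup \{\delta\}$. By symmetry we may assume $|H| \le |K|$.

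If $|H|$ is prime, then every point moved by $H$ is regular, and so lies in $E$. The supports of non-identity elements of $H$ and $K$ then meet only in $\delta$, and Lemma~\ref{lem:3cycle} gives a $3$-cycle in $G$. So $|H| \ge 4$.

Put $\Delta = \delta^H$, $\Delta' = \delta^K$ and $\Lambda = \Delta \cup \Delta'$. Then $\Delta \cap \Delta' = \{\delta\}$, the group $H$ fixes $\Lambda \setminus \Delta$ pointwise, and $K$ fixes $\Lambda \setminus \Delta'$ pointwise. By Lemma~\ref{lem:3cycle}, $L = \langle H, K \rangle$ induces at least $\Alt(\Lambda)$ on its orbit $\Lambda$. Also $|\Lambda| \ge 2|H|-1 \ge 7$.

If $L_{(\Theta)}$ were large for every $L$-orbit $\Theta \ne \Lambda$, then $L_{(\Omega \setminus \Lambda)}$ would be large by Lemma~\ref{lem:large}, and $G$ would contain a $3$-cycle. Hence $L_{(\Theta)} \le L_{(\Lambda)}$ for some orbit $\Theta \ne \Lambda$. By Proposition~\ref{prop:regular}, $H$ has a regular orbit $O \subseteq \Theta$. This lies in $E \setminus \{\delta\}$, so $K$ fixes it pointwise. Thus $O$ is $L$-invariant, whence $O = \Theta$ and $K \le L_{(\Theta)} \le L_{(\Lambda)}$. This is impossible, because $K$ moves $\delta$.
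\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cnc}]
Take edges $E \supseteq \{\alpha, \gamma\}$ and $F \supseteq \{\beta, \gamma\}$. If $\beta \in E$, then as in \cite[Theorem 4.2]{lp} we replace $E$ by its image under a non-identity element of $G_{(E \setminus \{\beta\})}$. We may thus assume that $\beta \notin E$, and similarly that $\alpha \notin F$.

By Jordan's theorem, $G$ contains no $3$-cycle. If $E \cap F$ contains a point $\delta \ne \gamma$, then Theorem~\ref{thm:exchange} replaces $\delta$ in one of the two edges by a point outside both. This preserves the inclusions above and reduces $|E \cap F|$ by one. Repeating the process gives $E \cap F = \{\gamma\}$.

For the last assertion it remains to show that, if $b(G) \ge 3$ and edges $E_\alpha \ni \alpha$, $E_\beta \ni \beta$ meet, then $\alpha$ and $\beta$ have a common neighbour. If one of the edges contains both points, then any third point of that edge will do. Otherwise any point of $E_\alpha \cap E_\beta$ will.
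\end{proof}

\section{Valency}\label{sec:valency}

Lee and Pisani note that odd valency forces $4 \nmid |G_\alpha|$ when $b(G) \le 4$. Part \ref{par:sylow} of the next lemma replaces this observation for arbitrary even base size.

\begin{lemma}\label{lem:parity}
Let $G$ be primitive, with $b = b(G) \ge 4$ even. Then $\val(G)$ is even under any of the following hypotheses:
\begin{enumerate}
\item \label{par:sylow} $b \le \mu(G_\alpha) + 1$;
\item \label{par:affine} $G$ is of affine type; or
\item \label{par:fix} $b = 4$, and $\fix(X)$ is $1$ or even for every $X \le G_\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\val(G)$ is odd, then a Sylow $2$-subgroup of $G_\alpha$ stabilises an edge $E \ni \alpha$. It acts faithfully on $E \setminus \{\alpha\}$, since $E$ is a base, and fixes a point of this set, since $b-1$ is odd. Thus $\mu(G_\alpha) \le b-2$, which proves \ref{par:sylow}.

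For \ref{par:affine}, let $\Omega$ be a vector space over $\F_p$ and put $m = b-1 \ge 3$. The non-zero vectors of an edge through $0$ are linearly independent, and any other basis of their span also gives an edge. So $\val(G)$ is a multiple of $|\GL_m(p)|/m!$. This number is even for odd $p$ because $\cyc{2} \wr \sym{m} \le \GL_m(p)$, and for $p = 2$ because $\binom{m}{2} > m-1 \ge \nu(\sym{m})$.

In \ref{par:fix}, the valency is the number of $3$-subsets of $\Omega$ which are bases for $G_\alpha$. By inclusion--exclusion,
\[ \val(G) = \sum_{S \subseteq G_\alpha \setminus \{1\}} (-1)^{|S|} \binom{\fix(\langle S \rangle)}{3}, \]
and every term is even.
\end{proof}

Our main task is to verify hypothesis \ref{par:sylow} when $G$ is not affine, does not contain $\Alt(\Omega)$, and has point stabilisers of order divisible by $4$.

\subsection{Subspace actions}

Let $G$ be a classical group over $\F_q$ with socle $T$, in a primitive subspace action with $T_\alpha$ insoluble. Let $V$ be the natural module, of dimension $d$ over $\F$, where $\F = \F_{q^2}$ for unitary groups and $\F = \F_q$ otherwise. The possible actions are listed in Table~\ref{tbl:sub}; see \cite[\S4.1]{kl} and \cite{bhr}. In each case $k \le d/2$ denotes the dimension of the smallest subspace involved. Cases P1 and P2 are the parabolic actions. By the isomorphisms between groups of small dimension, we may take $d \ge 7$ for orthogonal groups in case P2.

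Put $G_1 = G \cap {\rm P\Gamma L}(V)$. After twisting $V$ by an automorphism if necessary, we have $G = G_1$ with two exceptions. The index may be $2$ if $T$ is linear, and it may be $3$ if $T = {\rm P}\Omega_8^+(q)$ and $G_1$ acts as in case P2 with $k \in \{2,3\}$. The pointwise stabiliser in $G$ of a base for $G_1$ has order at most $3$, so $b(G) \le b(G_1)+1$.

\begin{table}[ht]
\caption{Subspace actions with insoluble point stabilisers.}\label{tbl:sub}
\begin{tabular}{llll}
\toprule
Case & $T$ & Points of $\Omega$ & $b(G) \le$ \\ \midrule
P1 & linear & $k$-spaces, or flags of type $(k,d-k)$ & $d+3$ \\
P2 & unitary & totally singular $k$-spaces & $d+2$ \\
   & symplectic, orthogonal & totally singular $k$-spaces & $d+1$ \\
N1 & linear & decompositions $U \oplus W$, $k < d/2$ & $d+2$ \\
N2 & not linear & non-degenerate $k$-spaces & $d+1$ \\
N3 & orthogonal, $q$ even & non-singular $1$-spaces & $d+1$ \\
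N4 & symplectic, $q$ even & quadratic forms of one type & $d+2$ \\
\bottomrule
\end{tabular}
\end{table}

Explicit bases for such actions are constructed in \cite{hlm,mrd}, and give much better bounds than ours when $k \ge 2$ and $d$ is large. We need small additive constants for all $k$, with outer automorphisms included, and so argue directly.

\begin{lemma}\label{lem:sub}
The bounds in Table~\ref{tbl:sub} hold. In case N1 with $q$ prime, $b(G) \le d+1$. If $T = {\rm PSU}_4(q)$ in case P2 with $k=2$, and $b(G) = 6$, then $|G:T|$ is even.
\end{lemma}

\begin{proof}
Throughout, $g$ is a semilinear map representing an element of $G_1$ that fixes the points chosen, $\sigma$ is its field automorphism, and $\zeta$ generates $\F^\times$. We use the standard facts that a non-degenerate space containing a non-zero singular vector is spanned by singular vectors, and that $T$ is transitive on each isometry class of subspaces in the table, except for the two families of maximal totally singular subspaces in plus type.

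Suppose that $g$ preserves both summands of $V = U \oplus Y$, where $\dim U = k$. Then $g$ fixes the graph $\{x + xf : x \in U\}$ of a linear map $f \colon U \to Y$ if and only if it commutes with $f$. If $g$ commutes with $f \ne 0$ and with $\zeta f$, then $\sigma = 1$. Let $\varphi_1, \ldots, \varphi_k$ be a basis of $U^*$, let $w_1, \ldots, w_t$ be a basis of a non-zero subspace $W \le Y$, and set $xf_{ij} = \varphi_i(x) w_j$. A linear $g$ commutes with $f_{ij}$ exactly when $\varphi_i \circ g = \lambda \varphi_i$ and $w_j g = \lambda w_j$ for a common scalar $\lambda$. This proves the following.
\begin{itemize}
\item[$(*)$] If $g$ fixes the $k+t$ graphs of the maps $f_{i1}$, $f_{1j}$ and $\zeta f_{11}$, then $g$ is linear and acts as a scalar on $U \oplus W$. The last graph is not needed over a prime field.
\end{itemize}

\emph{Case P1.} Arrange the $d+1$ points of a projective frame in a circle, and take the $d+1$ subspaces spanned by $k$ consecutive points. Every point of the frame is an intersection of these subspaces. Up to a scalar, $g$ therefore acts as $\sigma$ on the coordinates with respect to a basis $v_1, \ldots, v_d$. Fixing $\langle v_1 + \zeta v_2, v_3, \ldots, v_{k+1} \rangle$ as well forces $\sigma = 1$. For flags, extend each of these subspaces to a flag. Thus $b(G_1) \le d+2$. \medskip

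\emph{Cases N1 and N2.} Fix a point, giving a decomposition $V = U \oplus W$ with $W = U^\perp$ in case N2, and apply $(*)$ with $Y = W$. In case N1, pair each graph with the complement $W$. In case N2, insolubility gives $\dim W \ge 2$, and $\dim W \ge 3$ for orthogonal groups. We may therefore choose the $w_j$ singular, so that each graph is isometric to $U$. Thus $b(G_1) \le d+1$, and $b(G_1) \le d$ over a prime field. \medskip

\emph{Case N3.} Let $Q$ be the quadratic form, and choose a basis with $Q(v_i) = 1$ for all $i$. If $v_i g = \lambda_i v_i$ for all $i$, then the $\lambda_i^2$ are equal, and hence so are the $\lambda_i$. If $q > 2$, then some $\langle v_1 + \zeta v_2 + \lambda v_3 \rangle$ is non-singular, and fixing it forces $\sigma = 1$. \medskip

\emph{Case N4.} Here $G \le {\rm Sp}_d(q){:}\Aut(\F_q)$. Fix $Q \in \Omega$. If $Q(w) = 0$, then the form $x \mapsto Q(x) + (x,w)^2$ has the same type as $Q$, and an element of $G_Q$ fixes it exactly when it fixes $w$. Let $w$ run over a basis of $Q$-singular vectors and $\zeta$ times one of them. Together with $Q$, we obtain a base of size at most $d+2$. \medskip

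\emph{Case P2.} Write $V = U \oplus W \oplus U'$, where $U \in \Omega$ and $U'$ are totally singular with dual bases $e_1, \ldots, e_k$ and $e_1', \ldots, e_k'$, and $W = (U + U')^\perp$ has dimension $t = d-2k$. We first fix $U$ and $U'$, and take $Y = W \oplus U'$. This uses two points, unless $V$ is orthogonal, $t = 0$ and $k$ is odd. In that event $U' \notin \Omega$, and we fix instead the three subspaces $\langle e_i, e_j' : j \ne i \rangle \in \Omega$ with $i \le 3$, whose pairwise intersections span $U'$.

If $k$ is less than the Witt index, apply $(*)$ with the $w_j$ singular, so that the graphs are totally singular. After scaling, $g$ is the identity on $U \oplus W$. Since $W \ne 0$, it is an isometry, and so is also the identity on $U'$. Hence $b(G_1) \le d-k+2$. As $G = G_1$ when $k = 1$, we get $b(G) \le d+1$.

Now let $k$ be the Witt index, so $G = G_1$. If $t > 0$, then $t \le k$, and there is a totally singular graph of a map $U \to Y$ whose component in $W$ is surjective. A linear $g$ which fixes this graph and is the identity on $U \oplus U'$ is the identity on $V$. At the cost of this one point, it is therefore enough to control $g$ on $U \oplus U'$.

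Suppose that $V$ is orthogonal, so $k \ge 3$. Consider the maps
\[ x \mapsto (x,e_i')e_j' - (x,e_j')e_i', \qquad \{i,j\} = \{1,2\}, \{2,3\}, \ldots, \{k,1\}, \{1,3\}, \]
together with $\zeta$ times the first. These at most $k+2$ maps have totally singular graphs. If $g$ commutes with them, then it is linear and preserves their images, so it fixes every $\langle e_i' \rangle$ and hence every $\langle e_i \rangle$. For each pair listed, in either order, its eigenvalues on $e_i$ and $e_j'$ agree. The pairs form a connected non-bipartite graph, so $g$ is a scalar on $U \oplus U'$. In total we have used at most $k+5$ points if $t > 0$, at most $k+4$ if $t = 0$ and $k$ is even, and at most $k+6$ if $t = 0$ and $k \ge 5$ is odd. Each total is at most $d+1$.

Finally, suppose that $V$ is symplectic or unitary, so $k \ge 2$ and $t \le 1$. Put $\kappa = 1$ in the former case, and choose $\kappa \ne 0$ with $\kappa^q = -\kappa$ in the latter. For $u \in U'$, the map $f_u \colon x \mapsto \kappa (x,u) u$ has a totally singular graph. Take the $k$ maps $f_{e_i'}$ and the map $\xi f_{e'}$, where $e' = \sum_i e_i'$ and $\xi$ generates $\F_q^\times$. Since $g$ preserves their images, we can scale it to fix every $e_i'$, and then $e_i g = \lambda e_i$ for a common $\lambda$. Commuting with $f_{e_1'}$ and $\xi f_{e'}$ gives $\lambda\kappa = \kappa^\sigma$ and $\lambda \xi \kappa = (\xi\kappa)^\sigma$. So $\sigma$ is trivial on $\F_q$, and $\lambda = 1$ if $\sigma = 1$.

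For symplectic groups this gives $b(G) \le k+3 \le d+1$. For unitary groups, the stabiliser of the $k+3+t$ points chosen meets ${\rm PGL}(V)$ trivially and has order at most $2$. Thus $b(G) \le k+4+t \le d+2$, and $b(G) = k+4+t$ only if $|G:T|$ is even.
\end{proof}

\subsection{Almost simple groups}

\begin{proposition}\label{prop:as}
Let $G \le \Sym(\Omega)$ be an almost simple primitive group with socle $T$.
\begin{enumerate}
\item \label{as:one} If $4$ divides $|G_\alpha|$ and $\Alt(\Omega) \not\le G$, then $b(G) \le \mu(G_\alpha)+1$.
\item \label{as:two} If $|T_\alpha|$ is even, then $b(G) \le 2\mu(T_\alpha)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $b = b(G)$, $\mu = \mu(T_\alpha)$ and $r = \nu(T_\alpha)$. We use Lemma~\ref{lem:mu} without comment. If $T = \alt{m}$ acts naturally, then $\mu \ge 4\lfloor (m-1)/4 \rfloor \ge (m-1)/2$, which gives \ref{as:two}. We exclude this case from now on.

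If $b \le 5$, then \ref{as:one} is clear, and \ref{as:two} holds because $b \le 4$ when $r = 1$ by Theorem~\ref{thm:known}\ref{kn:sol}. So assume $b \ge 6$. Then $G_\alpha$ is insoluble, and hence so is $T_\alpha$. Apart from one family which is treated directly, we shall show that
\begin{equation}\label{eq:goal}
b \le \mu + 1,
\end{equation}
which implies both claims. For non-standard groups this follows from Theorem~\ref{thm:known}\ref{kn:nonst}. \medskip

Suppose that $T = \alt{m}$ acts on $k$-subsets. By Theorem~\ref{thm:known}\ref{kn:sets}, $b \le 2m/3$, so $m \ge 9$ and $b \le m-3$. Even products of disjoint transpositions give an elementary abelian subgroup of $T_\alpha$ of rank $\lfloor k/2 \rfloor + \lfloor (m-k)/2 \rfloor - 1$. Hence $\mu \ge m-4$, as required. For partitions into $c$ parts of size $a$, the same construction gives $\mu \ge 2c\lfloor a/2 \rfloor - 2$. Insolubility requires $a \ge 5$ or $c \ge 5$, so $\mu \ge \max\{6, 2a-4\}$, and \eqref{eq:goal} follows from Theorem~\ref{thm:known}\ref{kn:parts}. This leaves the actions in Table~\ref{tbl:sub}. \medskip

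\emph{Odd characteristic.} We begin with two special cases. Let $T = {\rm PSU}_4(q)$ in case P2 with $k = 2$. By Lemma~\ref{lem:sub}, $b = 6$ and $|G_\alpha : T_\alpha| = |G:T|$ is even. As $T_\alpha$ involves $\PSL_2(q^2)$, we have $r \ge 3$. So $\mu \ge 4$ and $\mu(G_\alpha) \ge 6$, and both claims hold.

Next let $T$ be orthogonal in case N2 with $d \le 8$. Then $6 \le b \le d+1$. The order formulae give $\nu({\rm O}_a(q)) \ge \lceil 3a/2 \rceil - 1$ for the isometry group of any non-degenerate $a$-space. Passing from ${\rm O}(U) \times {\rm O}(U^\perp)$ to $T_\alpha$ loses a factor of at most $4$ if $d$ is odd, and at most $8$ if $d$ is even. Hence $r \ge 4$ for $d \in \{5,6\}$ and $r \ge 7$ for $d \in \{7,8\}$, which gives \eqref{eq:goal}.

In the remaining cases, write $V$ as a direct sum of $\lceil d/2 \rceil$ subspaces, orthogonal if there is a form, all of dimension $2$ except for at most one of dimension $1$. In case P2, take the planes $\langle e_i, e_i' \rangle$ and a decomposition of $W$. In the other cases, pair up the vectors of a basis adapted to the subspaces defining $\alpha$. The involution which negates one plane and fixes the other summands then stabilises $\alpha$.

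We can also arrange that some subgroup $\SL_2(q)$ of the quasisimple group on $V$ stabilises $\alpha$ and acts trivially on all summands except one or two planes.
\begin{itemize}
\item For linear groups, insolubility provides a diagonal block of the stabiliser of dimension at least $2$, and we take a plane in it.
\item In case P2 with $k \ge 2$, let $\SL_2(q)$ act on $\langle e_1, e_2 \rangle$ and dually on $\langle e_1', e_2' \rangle$.
\item Otherwise we work in $W$. For symplectic and unitary groups, take a non-degenerate plane. For orthogonal groups $\dim W \ge 5$, and we take $\SL_2(q) \le \Omega_4^+(q)$ on a $4$-space of plus type.
\end{itemize}
We leave one further summand untouched, choosing the $1$-space if there is one, so that the group constructed contains no non-trivial scalar. Recall that ${\rm Q}_8 \le \SL_2(q)$.

If $d \le 4$, then only one plane is needed, since $b \ge 6$ excludes ${\rm PSp}_4(q)$ and we have dealt with ${\rm PSU}_4(q)$ on totally singular $2$-spaces. So $\mu \ge 8 > b$. If $d \ge 5$ and $T$ is not orthogonal, then $T_\alpha$ contains ${\rm Q}_8 \times \cyc{2}^j$ with $j = \lceil d/2 \rceil - 3$, so $\mu \ge d+2 \ge b-1$. If $T$ is orthogonal, then $d \ge 7$, and passing to the kernel of the spinor norm reduces $j$ by at most one. So $\mu \ge d \ge b-1$. \medskip

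\emph{Even characteristic.} Let $q = 2^e$. In cases P1 and P2, $T_\alpha$ contains a Sylow $2$-subgroup of $T$. Thus $r$ is $e\binom{d}{2}$ for linear and unitary groups, $ed^2/4$ for symplectic groups, and $ed(d-2)/4$ for orthogonal groups, where $d \ge 8$. Insolubility excludes $d = 2$, as well as $d=3$ with $q=2$, and ${\rm Sp}_4(2)'$. In all other cases $r \ge d+1 \ge b-2$, as required.

In the other cases, the order formulae give the following values. We list only the dimensions allowed by $b \ge 6$ and Lemma~\ref{lem:sub}.
\begin{itemize}
\item Case N1, and case N2 for unitary groups: $r = e\binom{k}{2} + e\binom{d-k}{2}$ and $b \le d+2$. If $d = 4$, then $T$ is linear and $e \ge 2$, so $r \ge 6$. If $d = 5$, then $r \ge 4$. If $d \ge 6$, then $r \ge d$.
\item Case N2 for symplectic groups: $d \ge 6$ and $r = e(k^2 + (d-k)^2)/4 \ge d-1$.
\item Case N2 for orthogonal groups: $r = 1 + e\bigl(k(k-2) + (d-k)(d-k-2)\bigr)/4$. This is $1+2e$ if $d = 6$, at least $5$ if $d = 8$, and at least $d-1$ if $d \ge 10$.
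\item Case N3: $r = e(d-2)^2/4$. This is at least $4$ if $d = 6$, and at least $d$ if $d \ge 8$.
\item Case N4: $r = 1 + ed(d-2)/4 \ge d$. Here $(d,q) \ne (4,2)$, as the natural action of $\alt{6}$ has been excluded.
\end{itemize}
These give \eqref{eq:goal}, unless $T = \Omega_6^\pm(2)$ acts on non-degenerate $2$-spaces $U$. Then $U^\perp$ has minus type by insolubility. If $U$ has plus type, it contains a unique non-singular vector, and its stabiliser is not maximal. If $U$ has minus type, we have the action of $\Omega_6^+(2) \cong \alt{8}$ on $3$-subsets, which was treated above.
\end{proof}

\subsection{The remaining primitive groups}

Base sizes in product action are controlled by colourings of the coordinates, as in \cite{bc}. We need a version that involves the $2$-part of the top group.

\begin{lemma}\label{lem:prod}
Let $G \le L \wr P$ act on $\Gamma^k$ in product action, where $L \ne 1$. Then
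\[ b(G) \le b(L) + \bigl\lceil \log_{|\Gamma|} \min\{k,\, 2\nu(P)+2\} \bigr\rceil. \]
\end{lemma}

\begin{proof}
An element of $L \wr P$ fixing the constant tuples given by a base for $L$ lies in $P$. A further $t$ tuples can encode any colouring of the coordinates with $|\Gamma|^t$ colours. It thus suffices to find a colouring with at most $2\nu(P)+2$ colours and trivial stabiliser in $P$, since $k$ colours are certainly enough.

In a permutation group of even order, some involution interchanges two points, and the pointwise stabiliser of these points has even index. Hence there is a set of at most $2\nu(P)$ coordinates whose pointwise stabiliser has odd order. Give each of them its own colour. By Gluck's theorem \cite{gluck}, a permutation group of odd order has a subset with trivial setwise stabiliser, so two more colours suffice for the other coordinates.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tour}]
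The connected components of $\saxh$ are blocks for $G$, so $\saxh$ is connected. It therefore has a flag-spanning tour if and only if $b = b(G)$ and $\val(G)$ are both even. Assume that $b \ge 4$ is even.

For $\sym{n}$ in its natural action, $\val(G) = n-1 = b$ is even. For $\alt{n}$, the degree $n = b+2$ is even and $\val(G) = \binom{n-1}{2}$, which is odd exactly when $4$ divides $n$. It remains to show that $\val(G)$ is even when $\Alt(\Omega) \not\le G$.

By Lemma~\ref{lem:parity}\ref{par:affine}, we may assume that $G$ is not affine. Write $G \le L \wr P$ as in \S\ref{sec:prelim}, taking $k = 1$ and $L = G$ if $G$ is of almost simple or diagonal type. Put $v = \nu(G_\alpha)$. We first verify hypothesis \ref{par:sylow} of Lemma~\ref{lem:parity} in four cases, noting that it holds whenever $b \le v+2$. \medskip

\emph{Case 1: $G$ is of diagonal type, or of product type with $L$ of diagonal type.} Let $a = \nu(L_\gamma)$. The group $R$ is non-abelian simple, so $a \ge 2$ and $v \ge a + 2(k-1)$. We claim that $b(L) \le a+2$. This is clear if $b(L) \le 4$. Otherwise, in the notation of Theorem~\ref{thm:known}\ref{kn:diag}, we have $\ell > 60^2$ and $a \ge \nu(\alt{\ell}) \ge \lceil \log_{60} \ell \rceil$, which proves the claim. Lemma~\ref{lem:prod} now gives $b \le a + 2 + (k-1) \le v+2$. \medskip

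\emph{Case 2: $G$ is almost simple and $v \ge 2$.} This is Proposition~\ref{prop:as}\ref{as:one}. \medskip

\emph{Case 3: $L$ is almost simple, $k \ge 2$ and $|R|$ is even.} Since $R^k \le G_\alpha$, we have $\mu(G_\alpha) \ge k\mu(R)$. By Proposition~\ref{prop:as}\ref{as:two} and Lemma~\ref{lem:prod},
\[ b \le 2\mu(R) + (k-1) \le k\mu(R) + 1 \le \mu(G_\alpha)+1. \]

\emph{Case 4: $v \ge 2$, and either $L$ is almost simple with $|R|$ odd, or $G$ is of twisted wreath type.} Here $4$ divides $|\Gamma|$, so $|\Gamma| \ge 8$. Also $b(L) \le 4$, by Theorem~\ref{thm:known}\ref{kn:sol} in the first situation, and because simple groups are $2$-generated in the second. As $\nu(P) \le v$, Lemma~\ref{lem:prod} gives
\[ b \le 4 + \lceil \log_8 (2v+2) \rceil. \]
This is at most $5 \le \mu(G_\alpha)+1$ for $v \in \{2,3\}$, and at most $v+2$ for $v \ge 4$. \medskip

We are left with $v \le 1$. Then $L$ is almost simple, $4 \nmid |L_\gamma|$, and either $k = 1$ or $|R|$ is odd. Lemma~\ref{lem:prod} and Theorem~\ref{thm:known}\ref{kn:sol} give $b \le b(L)+1 \le 5$. Hence $b = 4$ and $b(L) \in \{3,4\}$, with $b(L) = 4$ if $k = 1$. So $L$ is one of the groups in Theorem~\ref{thm:known}\ref{kn:small}. We claim that every $X \le L_\gamma$ fixes either one point of $\Gamma$ or an even number of points.

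For the projective line, take $\gamma = \infty$, so that $X \le {\rm A\Gamma L}_1(q)$. The fixed points of $X$ in $\F_q$ form an empty set or an affine subspace over the prime field. As $q$ is odd, the claim follows.

For $L = \PSL_3(3).2$, let $T$ be the socle. The subgroup of order $13$ in $L_\gamma$ is a Sylow subgroup of $L$ with normaliser $L_\gamma$, so it fixes only $\gamma$. We may thus assume that $13 \nmid |X|$. Then $X \cap T$ has order $1$ or $3$, and index at most $2$ in $X$, so $\fix(X) \equiv \fix(X \cap T) \pmod 2$. Elements of order $3$ are conjugate to their inverses in $\GL_3(3) = T \times \cyc{2}$, and hence in $T$. So some involution of $T$ normalises $X \cap T$. This involution has no fixed points, because $|T_\gamma| = 39$, and therefore $\fix(X \cap T)$ is even. This proves the claim.

Finally, let $X \le G_\alpha$. Choose one coordinate $i$ from each $X$-orbit on the coordinates, and let $X_i \le L_\gamma$ be the group induced on that coordinate by its stabiliser in $X$. A fixed point of $X$ in $\Gamma^k$ is determined by an arbitrary choice of a fixed point of each $X_i$. Thus $\fix(X) = \prod_i \fix(X_i)$ is $1$ or even, and Lemma~\ref{lem:parity}\ref{par:fix} shows that $\val(G)$ is even.
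\end{proof}

\end{document}
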